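\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\title{Greedy bases in rank 2 generalized quantum cluster algebras and their minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

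\begin{document}
\begin{abstract}
We construct the greedy basis of a rank two quantum cluster algebra with polynomial exchange relations, and we show that every strongly positive basis expands in it with nonnegative coefficients. Together with a recent theorem of Tang, this proves the conjecture of Lee, Li, Rupel, and Zelevinsky that the quantum greedy basis of $\cA_v(b,c)$ is the least strongly positive basis when $b\mid c$ or $c\mid b$. For arbitrary $b$ and $c$ we prove that the basis is positive whenever $v^2$ is a prime power.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

One asks of a basis of a cluster algebra that it contain the cluster monomials, that it not depend on the initial cluster, and that it be positive. In rank two the greedy basis of Lee, Li, and Zelevinsky \cite{LLZ} does all of this. Rupel \cite[Theorem 1.1]{R1} showed that the same is true when the exchange binomials are replaced by monic palindromic polynomials with nonnegative coefficients.

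For exchange binomials $1+z^b$ and $1+z^c$, Lee, Li, Rupel, and Zelevinsky \cite{LLRZ1,LLRZ2} lifted the greedy basis to the quantum cluster algebra $\cA_v(b,c)$. Their lift is not always positive. They conjectured nevertheless that it has a property much stronger than indecomposability: it should lie below \emph{every} positive basis. In this note we quantize Rupel's theorem and prove this extremal property in the same generality. Definitions are given in Section~\ref{sec:greedy}.

\begin{theorem}\label{th:main}
Let $R$ be a commutative domain and $v\in R$ a unit. Let $P_1,P_2\in R[z]$ be monic polynomials of positive degree with constant term $1$, and let $\cA=\cA_v(P_1,P_2)$ be the associated generalized quantum cluster algebra.
\begin{enumeratea}
\item For each $a\in\ZZ^2$ there is a unique greedy element $X[a]\in\cA$.
\item The greedy elements form an $R$-basis of $\cA$.
\item This basis does not depend on the initial cluster, and it contains all cluster monomials.
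\item Let $S\subset R$ be a subsemiring containing $v^{\pm1}$. All greedy elements are universally $S$-positive if and only if all structure constants of the greedy basis lie in $S$.
\item Suppose also that $S\cap(-S)=\{0\}$. If $X[a]$ is a sum of two universally $S$-positive elements, then both are scalar multiples of $X[a]$.
\end{enumeratea}
\end{theorem}

For the extremal property, let $K$ be a domain with a subsemiring $K_+$ such that $K_+\cap(-K_+)=\{0\}$, for example $\ZZ$ or an ordered field. Let $v$ be an indeterminate, put $R=K[v^{\pm1}]$ and $R_+=K_+[v^{\pm1}]$, and take $P_1,P_2\in K[z]$. We call a basis $\{B[a]\}_{a\in\ZZ^2}$ of $\cA$ \emph{strongly positive} if each $B[a]$ is bar-invariant and pointed at $a$, the basis contains the cluster monomials, and its structure constants lie in $R_+$. Over $\ZZ$ pointedness is automatic (Lemma~\ref{le:pointed}), so every strongly positive basis in the sense of \cite{LLRZ1} is one in this sense.

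\begin{theorem}\label{th:least}
Let $\{B[a]\}$ be a strongly positive basis of $\cA$.
\begin{enumeratea}
\item Every $B[a]$ is an $R_+$-linear combination of greedy elements.
\item If the greedy elements are universally $R_+$-positive, then the greedy basis is the least strongly positive basis: it is strongly positive, and each $B[a]-X[a]$ is universally $R_+$-positive.
\end{enumeratea}
\end{theorem}

Part (a) does not assume that the greedy basis is positive. Our last theorem gives cases in which it is.

\begin{theorem}\label{th:positive}\mbox{}
\begin{enumeratea}
\item The greedy basis of $\cA_v(b,c)=\cA_v(1+z^b,1+z^c)$ over $\ZZ[v^{\pm1}]$ is strongly positive if and only if $b\mid c$ or $c\mid b$. In that case it is the least strongly positive basis.
\item Let $R=\RR$ and $v>0$, and suppose that $v^2$ or $v^{-2}$ is a prime power. Suppose that $P_1$ and $P_2$ are products of binomials $1+tz^n$ with $t>0$ and arbitrary exponents $n\ge1$. Then the greedy elements are universally $\RR_{\ge0}$-positive and the structure constants are nonnegative.
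\end{enumeratea}
\end{theorem}

In the notation of \cite{LLRZ1}, Lemma~\ref{le:pointed} proves Conjecture 12 and Theorem~\ref{th:positive}(a) proves Conjecture 14. Theorem~\ref{th:least}(a) proves, for all $b$ and $c$, the assertion of Conjecture 16 about arbitrary strongly positive bases. The other assertion of Conjecture 16 concerns the triangular basis of \cite{BZ}. It follows when $b=c$, since that basis is then strongly positive by \cite{KQ} (see \cite[\S5]{LLRZ1}).

\subsection{Organization}
Section~\ref{sec:greedy} introduces the algebra and its greedy basis and proves parts (a), (b), (c), and (e) of Theorem~\ref{th:main}. Section~\ref{sec:walls} expands elements of $\cA$ in a circle of charts and proves part (d). Section~\ref{sec:least} contains the main new argument, Proposition~\ref{prop:rigidity}, and deduces Theorems~\ref{th:least} and~\ref{th:positive}(a). That proposition holds in any rank and can be read on its own. The appendix proves Theorem~\ref{th:positive}(b).

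\subsection{Related and Future Work}
The algebras $\cA$ and their Laurent phenomenon appear in \cite{BCDX} for palindromic polynomials, and in noncommutative form in \cite{R2}. At $v=1$, Burcroff, Lee, and Mou \cite{BLM} removed palindromicity from Rupel's theorem and proved positivity of the structure constants. For binomials, parts (a)--(c) of Theorem~\ref{th:main} are the main result of \cite{LLRZ2}.

Davison and Mandel \cite{DM} proved strong positivity of quantum theta bases in skew-symmetric type. Tang \cite{T} recently proved universal positivity of the greedy basis of $\cA_v(b,c)$ when $b\mid c$ or $c\mid b$. We use Tang's theorem only in Theorem~\ref{th:positive}(a). Positivity of the structure constants in that case is implicit in the methods of \cite{DM,T}; minimality is not. Davison and Mandel observe in \cite[\S1.4]{DM} that minimality would follow if every strongly positive basis were positive in all charts of the scattering diagram. This is what we prove, and Corollary~\ref{cor:higher} does so in every rank in the presence of a reddening sequence.

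Section~\ref{sec:walls} is an algebraic rendering of ideas from the theory of scattering diagrams and broken lines \cite{KS,GHKK,CGM}. Reading a wall off a single greedy element is the one-bending idea of \cite{BLM}. Reading theta coefficients off a chart is the idea behind \cite{M}.

We do not prove the most natural quantum form of Rupel's positivity theorem. We expect the greedy elements to be universally positive for every real $v>0$ and all $P_1,P_2$ with nonnegative coefficients. This is known for $v=1$ by \cite{R1,BLM}, and Theorem~\ref{th:positive} adds further cases. We also leave open the conjectures of \cite{LLRZ1} that the triangular basis is the greatest strongly positive basis and, for $b\ne c$, that it expands positively in the greedy basis.

\section{Rank 2 Generalized Quantum Cluster Algebras and their Greedy Bases}\label{sec:greedy}

Fix $R$, $v$, $P_1$, $P_2$ as in Theorem~\ref{th:main} and write $\ell_k=\deg P_k$. Define $P_k$ and $\ell_k$ for all $k\in\ZZ$ by $P_{k+2}(z)=z^{\ell_k}P_k(z^{-1})$. For $u,w\in\ZZ^2$ put $u\wedge w=u_1w_2-u_2w_1$. The quantum torus $\cT_1$ has an $R$-basis $\{X^w\}_{w\in\ZZ^2}$ with
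\[X^uX^w=v^{-u\wedge w}X^{u+w}.\]
Let $e_1,e_2$ be the standard basis of $\ZZ^2$ and put $X_1=X^{e_1}$, $X_2=X^{e_2}$. In the skew field of fractions of $\cT_1$ define the \emph{cluster variables} by
\begin{equation}\label{eq:exchange}
X_{k+1}X_{k-1}=P_k(vX_k)\qquad(k\in\ZZ).
\end{equation}
By induction $X_{k+1}X_k=v^2X_kX_{k+1}$ and $X_{k-1}X_{k+1}=P_k(v^{-1}X_k)$. Thus the $k^{th}$ cluster $(X_k,X_{k+1})$ generates a quantum torus $\cT_k$, with basis the normalized monomials $v^{ij}X_k^iX_{k+1}^j$. Those with $i,j\ge0$ are the \emph{cluster monomials}.

The algebra $\cA=\cA_v(P_1,P_2)$ is the $R$-algebra generated by all $X_k$. Our labelling is that of \cite{LLRZ1}; in \cite{R1} the names $P_1$ and $P_2$ are interchanged. An element is \emph{universally $S$-positive} if, for every $k$, its coefficients in the normalized monomials of $\cT_k$ lie in $S$.

\subsection{Structure of the Algebra}
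Order $\ZZ^2$ coordinatewise. Let $\hT$ be the algebra of series $F=\sum c_wX^w$ supported on a translate of $\ZZ_{\ge0}^2$. An \emph{exponent} of $F$ is a $w$ with $c_w\ne0$. \emph{Row $j$} of $F$ is the series $\sum_ic_{(i,j)}z^i$, and \emph{column $i$} is $\sum_jc_{(i,j)}z^j$. We say that $F$ is \emph{pointed at $a$} if $c_{-a}=1$ and all exponents are $\ge-a$. When $R=K[v^{\pm1}]$, we call $F$ \emph{bar-invariant} if each $c_w$ is fixed by $v\mapsto v^{-1}$.

For $g\in1+zR[[z]]$ and $n\ge0$ put
\[g^{[n]}(z)=\prod_{s=1}^ng(v^{n+1-2s}z),\qquad g^{[-n]}=1/g^{[n]}.\]
Write $[z^t]g$ for the coefficient of $z^t$. For a primitive vector $d\in\ZZ_{\ge0}^2$ define
\begin{equation}\label{eq:T}
T_{d,g}(X^w)=\sum_{t\ge0}\big([z^t]g^{[d\wedge w]}\big)X^{w+td}.
\end{equation}
If all $v^t-v^{-t}$ with $t\geq1$ are invertible, there is a unique series $\Psi_g$ with constant term $1$ such that $\Psi_g(v^{-1}z)=g(z)\Psi_g(vz)$, and $T_{d,g}$ is conjugation by $\Psi_g(X^d)$. By specialization, $T_{d,g}$ is an algebra automorphism of $\hT$ over any $R$.

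Put $T_1=T_{e_1,P_1}$ and $T_2=T_{e_2,P_2}$. From \eqref{eq:exchange} we get $X_0=T_1^{-1}(X^{-e_2})$ and $X_3=T_2(X^{-e_1})$. Hence
\begin{equation}\label{eq:rotation}
v^{ij}X_0^iX_1^j=T_1^{-1}(X^{(j,-i)}),\qquad v^{ij}X_2^iX_3^j=T_2(X^{(-j,i)}).
\end{equation}
So the expansions of $F$ in clusters $0$, $1$, $2$ are recorded by
\[F_{(0)}=T_1F,\qquad F_{(1)}=F,\qquad F_{(2)}=T_2^{-1}F.\]
Row $j$ of $F_{(0)}$ is row $j$ of $F$ times $P_1^{[j]}$. Column $i$ of $F_{(2)}$ is column $i$ of $F$ times $P_2^{[i]}$.

Let $\cU_k=\cT_{k-1}\cap\cT_k\cap\cT_{k+1}$. Then $F\in\cT_1$ lies in $\cU_1$ exactly when each row $j<0$ is divisible by $P_1^{[-j]}$ and each column $i<0$ is divisible by $P_2^{[-i]}$. For $a\notin\ZZ_{>0}^2$ define
\[X[a]=\begin{cases}T_1^{-1}X^{-a}&\text{if $a_1\le0\le a_2$;}\\ X^{-a}&\text{if $a_1,a_2\le0$;}\\ T_2X^{-a}&\text{if $a_2\le0\le a_1$.}\end{cases}\]
These are the cluster monomials of clusters $0$, $1$, $2$. Each lies in $\cU_1$ and is pointed at $a$.

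\begin{lemma}\label{le:basis}
Suppose $B[a]\in\cU_1$ is pointed at $a$ for each $a\in\ZZ^2$, and $B[a]=X[a]$ for $a\notin\ZZ_{>0}^2$. Then the $B[a]$ form an $R$-basis of $\cU_1$.
\end{lemma}
\begin{proof}
Linear independence follows by looking at a minimal exponent. Let $F\in\cU_1$. Only finitely many points of $\ZZ_{<0}^2$ lie above an exponent of $F$. Subtracting multiples of the $B[a]$, lowest exponents first, we may therefore assume that $F$ has no exponent in $\ZZ_{<0}^2$.

Each row $j<0$ is now a polynomial in $z$ divisible by $P_1^{[-j]}$. The quotient is a polynomial because $P_1(0)=1$. So this row is a combination of the $X[a]$ with $a_1\le0$ and $a_2=-j$. The columns $i<0$ are treated in the same way, and what remains is a polynomial in $X_1,X_2$.
\end{proof}

\begin{proposition}\label{prop:Laurent}
For every $k$ we have $\cA=\cU_k$.
\end{proposition}
\begin{proof}
For $a\in\ZZ_{>0}^2$ the product $X_3^{a_1}X_0^{a_2}$ is pointed at $a$ up to a power of $v$. By Lemma~\ref{le:basis}, $\cU_1$ is generated by $X_0,\dots,X_3$, and likewise $\cU_k$ is generated by $X_{k-1},\dots,X_{k+2}$.

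Write $P_1=\sum p_sz^s$. Since $P_3$ is the reversal of $P_1$, we have $(X_4)_{(2)}=\sum_sp_sX^{(s-\ell_1,-1)}$. All its columns have $i\le0$, so $X_4\in\cT_1\cap\cT_2$. The only negative row of $X_4$ is row $-1$, which equals $z^{-\ell_1}P_1(z)$. Hence $X_4\in\cU_1$ and $\cU_2\subset\cU_1$. In the same way $\cU_{k+1}\subset\cU_k$ for all $k$.

The reversed sequence $X_{3-k}$ satisfies relations of the form \eqref{eq:exchange} with $v^{-1}$ in place of $v$. This gives the opposite inclusions, so all $\cU_k$ are equal. Their common value contains every $X_k$ and is generated by four of them.
\end{proof}

\subsection{Greedy Elements}
For $a\notin\ZZ_{>0}^2$ the greedy element is the cluster monomial $X[a]$ defined above.

\begin{definition}
For $a\in\ZZ_{>0}^2$, the \emph{greedy element} $X[a]$ is an element $F\in\cA$, pointed at $a$, such that:
\begin{enumerate}[\upshape (G1)]
\item every exponent $(i,j)\ne-a$ of $F_{(0)}$ with $j<0$ satisfies $a_1j>a_2i$;
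\item every exponent $(i,j)\ne-a$ of $F_{(2)}$ with $i<0$ satisfies $a_1j<a_2i$;
\item $F$ has no exponent in $\ZZ_{\ge0}^2$.
\end{enumerate}
\end{definition}

Let $c(p,q)$ be the coefficient of $X^{(p,q)-a}$ in $F$. The three conditions say that, for $(p,q)\ne(0,0)$,
\begin{equation}\label{eq:recursion}
c(p,q)=\begin{cases}
-\sum_{k=1}^pc(p-k,q)\,[z^k]P_1^{[q-a_2]}&\text{if $q<a_2$ and $a_1q\le a_2p$;}\\[2pt]
-\sum_{k=1}^qc(p,q-k)\,[z^k]P_2^{[p-a_1]}&\text{if $p<a_1$ and $a_1q\ge a_2p$;}\\[2pt]
0&\text{if $p\ge a_1$ and $q\ge a_2$.}
\end{cases}
\end{equation}
This is the recursion of \cite{R1} when $v=1$, and that of \cite{LLRZ1,LLRZ2} for binomials. The cases cover all $(p,q)$, so $X[a]$ is unique. They overlap only when $a_1q=a_2p$ and $p<a_1$, and the content of existence is that they agree there.

To prove this we first work over $\Lambda=\ZZ[v^{\pm1}][\text{coefficients}]$, where $v$ and the non-extreme coefficients of $P_1,P_2$ are indeterminates. We temporarily invert all $v^t-v^{-t}$. By induction on the degree there is a unique factorization
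\begin{equation}\label{eq:factorization}
\Psi_{P_1}(X_1)\Psi_{P_2}(X_2)=\prod_d\Psi_d(X^d)
\end{equation}
into series $\Psi_d$ with constant term $1$. Here $d$ runs over the primitive vectors of $\ZZ_{\ge0}^2$, and the slope $d_2/d_1$ decreases from left to right. All products over $d$ below are in this order. Define the \emph{wall functions} and wall-crossings by
\[f_d(z)=\Psi_d(v^{-1}z)/\Psi_d(vz),\qquad T_d=T_{d,f_d}.\]
Setting $X_2$ or $X_1$ to zero shows that $f_{e_1}=P_1$ and $f_{e_2}=P_2$. By \eqref{eq:factorization}, for all $F\in\hT$,
\begin{equation}\label{eq:consistent}
F_{(0)}=\Big(\prod_dT_d\Big)F_{(2)}.
\end{equation}

For $a\in\ZZ_{>0}^2$ let $Y_a\in\hT$ be the series determined by the first of the equations
\begin{equation}\label{eq:Y}
(Y_a)_{(2)}=\Big(\prod_{a\wedge d<0}T_d\Big)^{-1}X^{-a},\qquad (Y_a)_{(0)}=\Big(\prod_{a\wedge d>0}T_d\Big)X^{-a}.
\end{equation}
The second follows from \eqref{eq:consistent}, because the $T_d$ with $d$ parallel to $a$ fixes $X^{-a}$.

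\begin{proposition}\label{prop:existence}
The greedy element $X[a]$ exists for each $a\in\ZZ_{>0}^2$. Over $\Lambda$ it has the same coefficients as $Y_a$ at all $w\in\ZZ_{<0}^2$.
\end{proposition}
\begin{proof}
By \eqref{eq:Y}, the series $Y_a$ is pointed at $a$ and satisfies (G1) and (G2). Define $c(p,q)\in\Lambda$ by \eqref{eq:recursion}, using the first case on the overlap, and let $F$ be the resulting series. Inside the box $p<a_1$, $q<a_2$, the recursion only involves entries of that box. So $F$ agrees there with $Y_a$. The overlap lies in the box, so $F$ satisfies (G1), (G2), and (G3).

By (G1), each negative row of $F_{(0)}$ is a Laurent polynomial. Hence each negative row $j$ of $F$ is a Laurent polynomial divisible by $P_1^{[-j]}$. By (G2) the analogous statement holds for the negative columns. With (G3) this gives $F\in\cU_1=\cA$. Finally specialize $\Lambda\to R$.
\end{proof}

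The recursion \eqref{eq:recursion} over $\Lambda$ is invariant under $v\mapsto v^{-1}$, so the coefficients of $X[a]$ are as well.

\subsection{Change of Cluster}
The polynomial $P_1^{[-j]}$ is monic of degree $-\ell_1j$ for $j<0$. So for $F\in\cA$ pointed at $a\in\ZZ_{>0}^2$, condition (G1) is equivalent to the following condition on $F$ itself, where $a'=\ell_1a_2-a_1$:
\begin{enumerate}[\upshape (S1)]
\item every exponent $(i,j)$ of $F$ with $j<0$ satisfies $a_2i\le-a'j$, strictly unless $j=-a_2$.
\end{enumerate}
Likewise (G2) is equivalent to the following, where $a''=\ell_2a_1-a_2$:
\begin{enumerate}[\upshape (S1)]\setcounter{enumi}{1}
\item every exponent $(i,j)$ of $F$ with $i<0$ satisfies $a_1j\le-a''i$, strictly unless $i=-a_1$.
\end{enumerate}

\begin{proposition}\label{prop:shift}
Every $X[a]$ is also a greedy element with respect to the initial cluster $(X_2,X_3)$ and the polynomials $(P_2,P_3)$.
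\end{proposition}
\begin{proof}
By \eqref{eq:rotation}, the new $F_{(0)}$ and $F_{(1)}$ are the old $F_{(1)}$ and $F_{(2)}$, with exponents relabelled by $(i,j)\mapsto(j,-i)$. We keep the old labels. If $a_2\le0$, then $X[a]$ is a cluster monomial of cluster $1$ or $2$ and there is nothing to prove. Let $a_2>0$ and $a'=\ell_1a_2-a_1$.

\smallskip\noindent$\bullet$ Suppose $a'>0$, and let $F=X[a]$. Pointedness at $(a_2,a')$ and the conditions (G1), (S2), (G3) for the new cluster read as follows.
\begin{enumerate}[\upshape (i)]
\item The exponents of $F_{(2)}$ satisfy $j\ge-a_2$ and $i\le a'$, and the coefficient at $(a',-a_2)$ is $1$.
\item The exponents $(i,j)\ne(a',-a_2)$ of $F$ with $i>0$ satisfy $a_2i<-a'j$.
\item The exponents of $F_{(2)}$ with $j<0$ satisfy $a_1j\le a_2i$, strictly unless $j=-a_2$.
\item $F_{(2)}$ has no exponent with $i\le0\le j$.
\end{enumerate}
The series $F$ and $F_{(2)}$ have the same set of nonzero columns and the same column $0$. They also have the same lowest row, namely row $-a_2$, which is $z^{-a_1}P_1^{[a_2]}(z)$.

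If $a_1>0$, then (i) and (ii) follow from (G3) and (S1). Conditions (iii) and (iv) follow from (G2) when $i<0$. When $i\ge0$, condition (iii) is trivial and (iv) follows from (G3).

If $a_1\le0$, then $F$ consists of its lowest row, which gives (i), (ii), and (iv). An exponent of $F_{(2)}$ with $-a_2<j<0$ has $i\ge-a_1$ and $i>0$. Hence $a_1j<a_2i$, which gives (iii).

\smallskip\noindent$\bullet$ Suppose $a'\le0$, so that $a_1>0$. Let $F$ be the cluster monomial $v^{-a'a_2}X_3^{-a'}X_4^{a_2}$, which is a greedy element for the new cluster. Then $F_{(2)}$ consists of the single row $j=-a_2$, with $-a_1\le i\le a'$ and with coefficient $1$ at $i=-a_1$. So $F$ is pointed at $a$ and satisfies (G2) and (G3). An exponent of $F$ with $-a_2<j<0$ has $i\le a'$ and $i<0$. Hence $a_2i<-a'j$, and (S1) holds. Therefore $F=X[a]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a), (b), (c), (e)]
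Part (a) is Proposition~\ref{prop:existence}. Part (b) follows from Lemma~\ref{le:basis} and Proposition~\ref{prop:Laurent}. By Proposition~\ref{prop:shift}, the greedy basis for each cluster is contained in the greedy basis for the next. Both are bases, so they are equal. Each contains the monomials of its own cluster, and (c) follows.

For (e), let $F$ be one of the two summands. In each cluster, every exponent of $F$ is an exponent of $X[a]$. This settles the case of a cluster monomial. Otherwise the coefficients of $F$ satisfy the linear recursion \eqref{eq:recursion}, so $F$ is a multiple of $X[a]$.
\end{proof}

\section{Walls and Charts}\label{sec:walls}

\begin{lemma}\label{le:walls}
Every coefficient of every $f_d$ is a coefficient of some $X[a]_{(k)}$ with $k\in\{0,1,2\}$. In particular $f_d\in\Lambda[[z]]$, and $f_d$ is invariant under $v\mapsto v^{-1}$.
\end{lemma}
\begin{proof}
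For $d=e_1$ and $d=e_2$ use $X_0$ and $X_3$. Let $d\in\ZZ_{>0}^2$ be primitive and $t\ge1$. Choose $a$ with $a\wedge d=1$ and $a-td\in\ZZ_{>0}^2$. By Proposition~\ref{prop:existence}, the coefficient of $X^{td-a}$ is the same in $X[a]_{(0)}$ and in $(Y_a)_{(0)}$.

In the second formula of \eqref{eq:Y}, a wall with slope strictly between those of $a$ and $d$ has the form $\alpha a+\beta d$ with $\alpha,\beta\ge1$. It is too large to contribute to that coefficient. All other walls in the formula have slope at least that of $d$. A sum of their multiples equals $td$ only if it involves $d$ alone. Since $d\wedge(-a)=1$, the coefficient is $[z^t]f_d$.
\end{proof}

Thus the $f_d$, the $T_d$, the series $Y_a$, and the identity \eqref{eq:consistent} all specialize to $R$.

For a ray $\rho\subset\RR^2$ of irrational slope we define an algebra automorphism $F\mapsto F_{(\rho)}$ of $\hT$, called a \emph{chart}. In the first, second, and fourth quadrants put $F_{(\rho)}=F_{(1)}$, $F_{(2)}$, and $F_{(0)}$ respectively. If $\rho$ lies in the third quadrant and has slope $\sigma$, put
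\begin{equation}\label{eq:chart}
F_{(\rho)}=\Big(\prod_{d_2/d_1<\sigma}T_d\Big)F_{(2)}=\Big(\prod_{d_2/d_1>\sigma}T_d\Big)^{-1}F_{(0)}.
\end{equation}
As $\rho$ turns, the chart changes only at the rays through $e_1$, $e_2$, and the vectors $-d$. If $\rho$ passes clockwise over such a vector $n=\pm d$, the change is
\begin{equation}\label{eq:crossing}
X^w\longmapsto\sum_{t\ge0}\big([z^t]f_d^{[n\wedge w]}\big)X^{w+td}.
\end{equation}
Passing counterclockwise replaces $n\wedge w$ by $-n\wedge w$.

For fixed $F$ and $w$, only finitely many rays affect the coefficient of $X^w$ in $F_{(\rho)}$, and rays parallel to $w$ do not affect it. So for $w\ne0$ this coefficient has a single value $F^*(w)$ for all $\rho$ close enough to the ray through $w$, on either side. For $w=0$ the coefficient is the same in all charts, and we call it $F^*(0)$.

\begin{proposition}\label{prop:dual}
Every $F\in\cA$ satisfies $F=\sum_wF^*(w)X[-w]$.
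\end{proposition}
\begin{proof}
We must show that $X[a]^*(w)$ is $1$ for $w=-a$ and $0$ otherwise. Charts only raise exponents, so we may assume $w=(i,j)\ge-a$.

\smallskip\noindent$\bullet$ Suppose $a\notin\ZZ_{>0}^2$. If $a\le0$, then $w\ge0$, and we use the chart $X[a]_{(1)}=X^{-a}$. If $a_2\le0<a_1$, then $j\ge0$. For $i\le0$ we use $X[a]_{(2)}=X^{-a}$. For $i>0$ we use $X[a]_{(1)}$, whose only column is $-a_1$. The case $a_1\le0<a_2$ is symmetric.

\smallskip\noindent$\bullet$ Suppose $a\in\ZZ_{>0}^2$. The coefficient vanishes for $i,j\ge0$ by (G3), for $j<0\le i$ by (G1), and for $i<0\le j$ by (G2). For $w\in\ZZ_{<0}^2$, Proposition~\ref{prop:existence} lets us replace $X[a]$ by $Y_a$.

If $a\wedge w\le0$, choose $\rho$ close to $w$ and steeper than $a$. Then $(Y_a)_{(\rho)}$ arises from $X^{-a}$ by applying automorphisms $T_d$ with $a\wedge d>0$. All its exponents $w'\ne-a$ therefore have $a\wedge w'>0$, and $w$ is not among them. The case $a\wedge w>0$ is symmetric.
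\end{proof}

\begin{proposition}\label{prop:equivalence}
For a subsemiring $S\subset R$ containing $v^{\pm1}$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item All greedy elements are universally $S$-positive.
\item All wall functions $f_d$ have coefficients in $S$.
\item All $X[a]_{(\rho)}$ have coefficients in $S$.
\item All structure constants of the greedy basis lie in $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{le:walls} shows that (i) implies (ii).

Assume (ii) and fix $a$. We show by induction on $w\ge-a$ that the coefficient of $X^w$ in $X[a]_{(\rho)}$ lies in $S$ for all $\rho$. For $w=0$ this is Proposition~\ref{prop:dual}. Otherwise, rotate a ray from the direction of $w$ to $\rho$ through an angle less than $\pi$. At the start the coefficient is $0$ or $1$, by Proposition~\ref{prop:dual}.

If the rotation is clockwise, every vector $n=\pm d$ that we pass has $n\wedge w>0$. By \eqref{eq:crossing}, passing $n$ adds the coefficients at the points $w-td$ with $t\ge1$, multiplied by coefficients of $f_d^{[n\wedge w]}$. These all lie in $S$. The counterclockwise case is the same with $-n\wedge w>0$. This proves (iii).

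Charts are algebra homomorphisms, so (iii) and Proposition~\ref{prop:dual} give (iv).

Finally assume (iv). Multiply $X[a]$ by a monomial of the $k^{th}$ cluster that clears its denominators. The result is a combination of cluster monomials, which are greedy elements. So its coefficients are structure constants, and (i) follows.
\end{proof}

This proves Theorem~\ref{th:main}(d).

\section{Strongly Positive Bases}\label{sec:least}

In this section $R=K[v^{\pm1}]$ and $R_+=K_+[v^{\pm1}]$ are as in the introduction. For $r,r'\in R$ we write $r\le r'$ if $r'-r\in R_+$.

\subsection{A Rigidity Property}
An element of a strongly positive basis is easily seen to be positive in every cluster. The difficulty is to reach the charts in the third quadrant, which in general do not come from clusters. We will show that far out in the direction of such a chart, the basis elements become monomials to any prescribed order. They can then be used to clear denominators, just as cluster monomials are.

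The argument works in any rank. Let $L$ be a lattice with an integral skew-symmetric form $\omega$. Let $e_1,\dots,e_n\in L$ be vectors for which the functionals $\omega(\cdot,e_i)$ are linearly independent. Put
\[L^+=\sum_i\ZZ_{\ge0}e_i,\qquad C_\pm=\{w\in L:\pm\omega(w,e_i)\ge0\text{ for all }i\}.\]
We write $d'\le d$ if $d-d'\in L^+$. Let $\hT_L$ be the algebra of series $\sum c_wX^w$ supported on finitely many translates of $L^+$, with $X^uX^w=v^{-\omega(u,w)}X^{u+w}$.

\begin{proposition}\label{prop:rigidity}
Let $Q\in L\otimes\RR$ satisfy $\omega(Q,d)\ne0$ for all nonzero $d\in L^+$. For $w\in L$ let
\[B_w=\sum_{d\in L^+}r_d(w)X^{w+d}\in\hT_L,\qquad r_0(w)=1,\]
where each $r_d(w)$ is fixed by $v\mapsto v^{-1}$. Assume the following.
\begin{enumerate}[\upshape (H1)]
\item Each product $B_uB_w$ is a possibly infinite $R_+$-linear combination of the $B_{u+w+d}$ with $d\in L^+$.
\item For each sign $\eta$ there is a continuous $R$-algebra automorphism $\varphi_\eta$ of $\hT_L$ such that $\varphi_\eta(X^w)-X^w$ involves only monomials $X^{w+d}$ with $d\in L^+$ and $\eta\,\omega(Q,d)<0$.
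\item $\varphi_\eta(B_w)=X^w$ for all $w\in C_\eta$.
\end{enumerate}
Then $r_d(w)\in R_+$ for all $d$ and $w$.
\end{proposition}
\begin{proof}
Write $B_uB_w=\sum_ds_d(u,w)B_{u+w+d}$, so that $s_0(u,w)=v^{-\omega(u,w)}$. Note that $\varphi_\eta^{-1}$ also has the property in (H2).

\smallskip\noindent\emph{Step 1: each $\varphi_\eta(B_w)$ has coefficients in $R_+$.}
Fix $w$ and $d$. Choose $y\in C_\eta$ so deep that $y+w+d'\in C_\eta$ whenever $0\le d'\le d$. Apply $\varphi_\eta$ to the expansion of $B_yB_w$. By (H3), the coefficient of $X^{y+w+d}$ in $X^y\varphi_\eta(B_w)$ is $s_d(y,w)\in R_+$.

\smallskip\noindent\emph{Step 2: far basis elements are monomials to any order.}
Call a sequence $(u_N)$ in $L$ \emph{admissible} if $u_N-NQ$ is bounded. A translate of an admissible sequence is admissible. We claim that for each nonzero $d\in L^+$ and each admissible sequence,
\begin{equation}\label{eq:claim}
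r_d(u_N)=0\quad\text{for all large $N$.}
\end{equation}
We use induction on $d$. Write $u=u_N$ with $N$ large. By induction we may assume that $r_{d'}$ vanishes, for $0<d'<d$, at $u$ and at any finite list of fixed translates of $u$. Let $\eta$ be the sign of $\omega(Q,d)$.

By (H2), the monomial $X^{u+d}$ does not occur in $\varphi_\eta(X^u)$. The intermediate terms of $B_u$ vanish, so its coefficient in $\varphi_\eta(B_u)$ is $r_d(u)$. Step 1 gives
\begin{equation}\label{eq:nonneg}
r_d(u)\in R_+.
\end{equation}

Now fix $y\in L$ and compare the coefficients of $X^{u+y+d}$ in the expansion of $B_uB_y$. The intermediate terms again vanish, leaving
\[v^{-\omega(u,y)}\big(v^{\omega(y,d)}r_d(u)+v^{-\omega(u,d)}r_d(y)\big)=s_d(u,y)+v^{-\omega(u,y)}r_d(u+y).\]
Since $s_d(u,y)\in R_+$, this proves the case $\epsilon=+$ of
\begin{equation}\label{eq:key}
r_d(u+y)\le v^{\epsilon\,\omega(y,d)}r_d(u)+v^{-\epsilon\,\omega(u,d)}r_d(y)\qquad(\epsilon=\pm).
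\end{equation}
The case $\epsilon=-$ follows by applying $v\mapsto v^{-1}$.

Choose $y\in C_\eta$ with $k=\eta\,\omega(y,d)>0$. Since $B_y=\varphi_\eta^{-1}(X^y)$, we have $r_d(y)=0$. So \eqref{eq:key} with $\epsilon=-\eta$ gives
\[r_d(u+y)\le v^{-k}r_d(u).\]
Next apply \eqref{eq:key} with $\epsilon=\eta$ to the pair $(u+y,-y)$ in place of $(u,y)$. With $h=\eta\,\omega(u+y,d)$ this gives
\[r_d(u)\le v^{-k}r_d(u+y)+v^{-h}r_d(-y).\]
Combining the two inequalities,
\begin{equation}\label{eq:loop}
r_d(u)\le v^{-2k}r_d(u)+v^{-h}r_d(-y).
\end{equation}
The Laurent polynomial $r_d(-y)$ does not depend on $N$, while $h\to+\infty$. So for large $N$ the last term of \eqref{eq:loop} involves only negative powers of $v$.

Suppose $r_d(u)\ne0$. It is fixed by $v\mapsto v^{-1}$, so its highest power $v^t$ has $t\ge0$. The right side of \eqref{eq:loop} has no term $v^t$. Hence the coefficient of $v^t$ in $r_d(u)$ lies in $-K_+$. By \eqref{eq:nonneg} it also lies in $K_+$, which is a contradiction. This proves \eqref{eq:claim}.

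\smallskip\noindent\emph{Step 3.}
Fix $w$ and $d$, and let $u=u_N$ with $N$ large. Compare the coefficients of $X^{u+w+d}$ in the expansion of $B_uB_w$. By \eqref{eq:claim} we get $v^{-\omega(u,w+d)}r_d(w)=s_d(u,w)\in R_+$.
\end{proof}

\subsection{Proofs of the Minimality Theorems}

\begin{proof}[Proof of Theorem~\ref{th:least}]
We show that every $B[a]_{(\rho)}$ has coefficients in $R_+$. Outside the third quadrant the chart is a cluster, and we clear denominators as in the proof of Proposition~\ref{prop:equivalence}.

Let $\rho$ lie in the third quadrant. We apply Proposition~\ref{prop:rigidity} with $L=\ZZ^2$, $\omega=\wedge$, a nonzero point $Q\in\rho$, and $B_w=B[-w]_{(\rho)}$. The coefficients of $B_w$ are fixed by $v\mapsto v^{-1}$, by Lemma~\ref{le:walls}. Hypothesis (H1) is strong positivity together with pointedness.

The cones $C_+$ and $C_-$ are the closed fourth and second quadrants. Let $\varphi_+$ send $F_{(\rho)}$ to $F_{(0)}$, and let $\varphi_-$ send $F_{(\rho)}$ to $F_{(2)}$. By \eqref{eq:chart}, $\varphi_+$ involves only walls $d$ steeper than $\rho$, for which $Q\wedge d<0$. Likewise $\varphi_-$ involves only walls with $Q\wedge d>0$. This is (H2). Hypothesis (H3) holds because the basis contains the cluster monomials of clusters $0$ and $2$.

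Hence $B[a]^*(w)\in R_+$ for all $w$, and Proposition~\ref{prop:dual} gives (a).

For (b), the greedy basis is strongly positive by Theorem~\ref{th:main}. The coefficient of $X[a]$ in $B[a]$ is $B[a]^*(-a)=1$. So by (a), $B[a]-X[a]$ is an $R_+$-combination of universally $R_+$-positive elements.
\end{proof}

\begin{lemma}\label{le:pointed}
Let $K=\ZZ$ and $K_+=\ZZ_{\ge0}$. Let $\cB$ be a basis of $\cA$ that consists of bar-invariant elements, contains the cluster monomials, and has structure constants in $R_+$. Then $\cB=\{B[a]\}_{a\in\ZZ^2}$ with $B[a]$ pointed at $a$.
\end{lemma}
\begin{proof}
Clearing denominators shows that all elements of $\cB$ have coefficients in $R_+$. For $a\in\ZZ_{>0}^2$ let $M$ be the multiple of $X_3^{a_1}X_0^{a_2}$ by a power of $v$ that is pointed at $a$. It is an $R_+$-combination of elements of $\cB$, and every exponent of these elements is an exponent of $M$.

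The coefficient of $X^{-a}$ in $M$ is $1$. So exactly one of these elements, say $B[a]$, involves $X^{-a}$, and its coefficient there is a power of $v$. By bar-invariance that coefficient is $1$, so $B[a]$ is pointed at $a$. Put $B[a]=X[a]$ for the remaining $a$. By Lemma~\ref{le:basis} the $B[a]$ form a basis, so they exhaust $\cB$.
\end{proof}

For $\cA_v(b,c)$ the exponents of $M$ lie in $-a+(b\ZZ\times c\ZZ)$. Hence $B[a]$ is also pointed in the narrower sense used in \cite{LLRZ1}.

\begin{proof}[Proof of Theorem~\ref{th:positive}(a)]
Tang's theorem \cite[Theorem 1.1]{T} states that if $b\mid c$ or $c\mid b$, then all coefficients of all greedy elements of $\cA_v(b,c)$, in the normalized monomials of every cluster, lie in $\ZZ_{\ge0}[v^{\pm1}]$. Theorem~\ref{th:least}(b) then applies.

Conversely, suppose $g=\gcd(b,c)$ is smaller than both $b$ and $c$. Put $d=(b,c)/g$ and $\kappa_n=v^{-n}-v^n$. All factors in \eqref{eq:factorization} are supported on $b\ZZ\times c\ZZ$. Comparing the coefficients of $X^{(b,c)}$ gives $\Psi_d=1+\frac{\kappa_{bc}}{\kappa_b\kappa_c}z^g+\cdots$. Hence
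\[[z^g]f_d=\frac{\kappa_g\kappa_{bc}}{\kappa_b\kappa_c}=v^{b+c-g-bc}\big(1-v^{2g}+\text{higher powers of $v$}\big).\]
By Proposition~\ref{prop:equivalence} the greedy basis is not strongly positive. For $(b,c)=(2,3)$ this coefficient is $v^{-2}-1+v^2$, the example found in \cite{LLRZ1}.
\end{proof}

\subsection{Higher Rank}
Proposition~\ref{prop:rigidity} also answers the question of \cite[\S1.4]{DM} for cluster algebras with a reddening sequence.

\begin{corollary}\label{cor:higher}
Consider a skew-symmetric quantum cluster $\cA$-algebra of any rank in the setting of \cite{DM}, with frozen variables inverted. Suppose that the negative of the initial chamber belongs to the cluster complex. Let $\cB$ be a pointed, bar-invariant topological basis that contains the cluster monomials and has nonnegative structure constants. Then the elements of $\cB$ have nonnegative coefficients in every chart of the scattering atlas.
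\end{corollary}
\begin{proof}
We use the following facts from \cite[Theorem 1.1 and \S1.2]{DM} and the construction of the atlas there. Each generic $Q$ gives an algebra isomorphism $\iota_Q$ onto a completed quantum torus $\hT_L$, and these isomorphisms preserve bar-invariance. Two charts differ by the wall-crossings along a path. A wall-crossing in direction $d\in L^+$ occurs on the hyperplane $\omega(\cdot,d)=0$ and adds multiples of $d$ to exponents. In the chart of a chamber of the cluster complex, the cluster monomials of that chamber are the $X^w$ with $w$ in the chamber.

Rescale $\omega$ to be integral. The initial chamber and its negative are $C_+$ and $C_-$. Let $B_w$ be the image under $\iota_Q$ of the element of $\cB$ with leading exponent $w$. Let $\varphi_\pm$ be the change of chart along a straight segment from $Q$ to a generic point of the chamber $C_\pm$. For each wall crossed, $\omega(\cdot,d)$ changes sign along the segment, which gives (H2). Hypotheses (H1) and (H3) hold by assumption, so Proposition~\ref{prop:rigidity} applies.
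\end{proof}

As observed in \cite[\S1.4]{DM}, it follows that the quantum theta basis is the unique minimal basis of this kind.

\section{Appendix: Counting over Finite Fields}

Here we prove Theorem~\ref{th:positive}(b), using the Hall algebra method of Reineke \cite{Re}. By Proposition~\ref{prop:equivalence} it suffices to show that each $f_d$ has nonnegative coefficients. By Lemma~\ref{le:walls} we may assume $v=q^{-1/2}$ with $q$ a prime power. Write
\[P_1=\prod_i(1+s_iz^{b_i}),\qquad P_2=\prod_j(1+t_jz^{c_j}),\qquad s_i,t_j>0.\]

Let $\cC$ be the category whose objects $M$ consist of vector spaces $V_i$ over $\FF_{q^{b_i}}$ of finite dimension $m_i$, vector spaces $W_j$ over $\FF_{q^{c_j}}$ of finite dimension $n_j$, and an $\FF_q$-linear map from $V=\bigoplus V_i$ to $W=\bigoplus W_j$. Put $\delta(M)=(\dim_{\FF_q}V,\dim_{\FF_q}W)$. This is the module category of a hereditary $\FF_q$-algebra, with Euler form
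\[\chi(M,M')=\sum_ib_im_im_i'+\sum_jc_jn_jn_j'-\dim_{\FF_q}V\cdot\dim_{\FF_q}W'.\]
In particular $\chi(M',M)-\chi(M,M')=\delta(M)\wedge\delta(M')$.

In the completed Hall algebra of $\cC$, the coefficient $F^N_{M,M'}$ of $[N]$ in $[M]*[M']$ counts the subobjects of $N$ isomorphic to $M'$ with quotient isomorphic to $M$. Riedtmann's formula \cite{Ri} gives
\[\sum_N\frac{F^N_{M,M'}}{|\Aut N|}=\frac{q^{-\chi(M,M')}}{|\Aut M|\,|\Aut M'|}.\]
Therefore the map
\[\int[M]=\frac{v^{-\chi(M,M)}}{|\Aut M|}\prod_is_i^{m_i}\prod_jt_j^{n_j}\;X^{\delta(M)}\]
is an algebra homomorphism to $\hT$. It sends each $[M]$ to a positive multiple of a monomial.

For a prime power $r$, the series $E(x)=\sum_mr^{m^2/2}x^m/|\mathrm{GL}_m(\FF_r)|$ satisfies $E(r^{1/2}x)=(1+x)E(r^{-1/2}x)$. Hence the sum of all objects with $W=0$ maps to $\Psi_{P_1}(X_1)$, and the sum of all objects with $V=0$ maps to $\Psi_{P_2}(X_2)$. Every object has $(0,W)$ as a subobject, with quotient $(V,0)$. So the sum of all objects maps to the left side of \eqref{eq:factorization}.

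Now use Harder--Narasimhan filtrations for the function $\dim V/(\dim V+\dim W)$. Let $\cC_d$ be the category of semistable objects $M$ with $\delta(M)=k(M)d$ for some integer $k(M)\ge0$. It is abelian, of finite length, and closed under extensions. Put $E_x=\sum_{M\in\cC_d}x^{k(M)}[M]$, the sum being over isomorphism classes. Uniqueness of the filtration and of the factorization \eqref{eq:factorization} gives $\int E_x=\Psi_d(xX^d)$.

For a simple object $U$ of $\cC_d$, let $q_U$ be the order of the field $\operatorname{End}U$. Define
\[\mu=\sum_{(m_U)}\prod_U(-1)^{m_U}q_U^{\binom{m_U}{2}}\Big[\bigoplus_UU^{m_U}\Big].\]
If the largest semisimple quotient of $N\in\cC_d$ is $\bigoplus U^{m_U}$, then the $q$-binomial theorem shows that the coefficient of $[N]$ in $\mu*E_x$ is
\begin{equation}\label{eq:mobius}
x^{k(N)}\prod_U\prod_{r=0}^{m_U-1}\big(1-q_U^{\,r}x^{-k(U)}\big).
\end{equation}
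Taking $x=1$ shows that $\mu*E_1=1$. Taking $x=q=v^{-2}$ then gives
\[\int(\mu*E_q)=\Psi_d(qX^d)/\Psi_d(X^d)=f_d(v^{-1}X^d).\]

It remains to see that \eqref{eq:mobius} is nonnegative for $x=q$. Both spaces $V$ and $W$ of a simple object $U$ are vector spaces over $\operatorname{End}U$. So the degree of $\operatorname{End}U$ over $\FF_q$ divides both coordinates of $k(U)d$. As $d$ is primitive, it divides $k(U)$. Thus $q^{k(U)}$ is a power of $q_U$, and each inner product in \eqref{eq:mobius} either has only positive factors or has a zero factor. Hence $f_d$ has nonnegative coefficients, which completes the proof of Theorem~\ref{th:positive}(b). \qed

\end{document}
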